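\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering,vscale=0.72,hscale=0.72]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for SPDEs in divergence form]{A short proof of
  well-posedness for SPDEs\\ with monotone drift in divergence form}
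\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60H15, 47H05; Secondary: 46E30}
\keywords{Stochastic evolution equations, divergence form, monotone
  drift, energy identity, Galerkin approximation.}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Marinelli
  and Scarpa on existence, uniqueness and continuous dependence for
  stochastic PDEs in divergence form whose nonlinearity is the
  gradient of a superlinear convex function of arbitrarily fast
  growth. The solution is the weak limit of a single sequence of
  finite-dimensional Lipschitz equations. It\^o's formula for the
  limit is replaced by an energy identity in expectation, which
  follows from two convexity inequalities and the Cauchy--Schwarz
  inequality for a quadratic form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This note concerns the equation
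\begin{equation}
  \label{eq:0}
  du(t) - \div\gamma(\nabla u(t))\,dt = B(t,u(t))\,dW(t),
  \qquad u(0)=u_0,
\end{equation}
with homogeneous Dirichlet conditions on a smooth bounded domain
$D\subset\erre^n$. The map $\gamma$ is the gradient of a superlinear
convex function, the coefficient $B$ is Lipschitz, and $W$ is a
cylindrical Wiener process. No polynomial bound is imposed on
$\gamma$, so \eqref{eq:0} lies outside the variational theory of
Pardoux \cite{Pard} and Krylov and Rozovski\u{\i} \cite{KR}.
Marinelli and Scarpa \cite{MS1} showed that it is nevertheless well
posed. Our purpose is to give a simpler proof of their result, stated
in full as Theorem~\ref{thm:main} below.

The proof in \cite{MS1} has three stages. Smooth additive noise is
treated for each $\omega$ separately, and measurability is recovered
afterwards. A second limit gives general additive noise, and a fixed
point gives multiplicative noise. The shortest argument we know of is
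in the subsequent note \cite{MS2}, which uses weak compactness in
$L^1(\Omega\times(0,T)\times D)$ instead of the pathwise construction
and allows multivalued $\gamma$. Its conclusion is weaker: the
supremum in time stays outside the expectation, and continuity of the
paths is not obtained. It also still needs the variational theory, a
fixed point, and an It\^o formula obtained by elliptic smoothing.
Pathwise regularity is recovered in \cite{MS3}, for a larger class of
equations, by returning to the three stages. For strictly monotone
operators with Musielak--Orlicz growth, and an It\^o formula in Orlicz
spaces, see \cite{GWWZ}.

The proof given here uses one approximating sequence, with the
multiplicative noise present from the start, and It\^o's formula is
applied only in finite dimensions. It needs no variational existence
theorem, no elliptic regularity, no pathwise estimate and no fixed
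point for \eqref{eq:0}. This rests on two observations. First, the
maximal estimates pass to weak limits by convexity, so the limit
equation only has to satisfy an energy identity \emph{in
expectation}. Second, this identity can be proved without computing a
quadratic variation. Its defect is a quadratic form, which two
convexity inequalities trap between zero and the energy of the
noise. The defect vanishes on bounded smooth martingales, and hence,
by the Cauchy--Schwarz inequality, it vanishes identically.

We have not seen this last argument elsewhere. The other ingredients
are borrowed. The use of $L^1$ compactness and the form of the energy
identity come from \cite{MS1,MS2}. Galerkin approximation, and the
weighted comparison of energies that identifies the diffusion
coefficient, are from \cite{KR} (see also \cite{LR}). Testing time
increments against their endpoints goes back to \cite{KR} as well, and
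Step~1 of Proposition~\ref{prop:energy} is close to Krylov's
deterministic argument in \cite{Kry}. Lemma~\ref{lm:green} uses the
standard approximation procedure for Orlicz--Sobolev spaces
(cf.~Gossez \cite{Gos}). Identifying the drift through equality in
Young's inequality is in the spirit of Brezis and Ekeland \cite{BE}
(see \cite{BG} for stochastic equations).

\section{Main result}
\label{sec:res}
Fix $T>0$ and a stochastic basis
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ satisfying the usual conditions
and carrying a cylindrical Wiener process $W$ on a separable Hilbert
space $H$. Function spaces are taken over $D$ unless otherwise
indicated, and $\cL^2$ is the space of Hilbert--Schmidt operators from
$H$ to $L^2$. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the
norm and scalar product of both $L^2$ and $\cL^2$, and set
$Q:=\Omega\times(0,T)\times D$. The assumptions are those of
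\cite{MS1}.
\begin{itemize}
\item[(A1)] The map $B:\Omega\times[0,T]\times L^2\to\cL^2$ is such
  that $B(\cdot,\cdot,v)h$ is measurable and adapted for all
  $v\in L^2$ and $h\in H$. For some $C>0$ and all $\omega$, $t$, $v$,
  $w$,
  \[
    \norm{B(\omega,t,v)-B(\omega,t,w)}\le C\norm{v-w},\qquad
    \norm{B(\omega,t,v)}\le C(1+\norm{v}).
  \]
\item[(A2)] One has $\gamma=\nabla k$, where $k:\erre^n\to\erre_+$ is
  convex and of class $C^1$, $k(0)=0$, and
  \[
    \lim_{\abs{a}\to\infty}\frac{k(a)}{\abs{a}}=\infty,\qquad
    \limsup_{\abs{a}\to\infty}\frac{k(-a)}{k(a)}<\infty.
  \]
\end{itemize}
We abbreviate $B(\omega,t,v(t))$ to $B(v)$. The convex conjugate of
$k$ is $k^*(b):=\sup_a(a\cdot b-k(a))$.

\begin{defi}
  A \emph{strong solution} to \eqref{eq:0} is a measurable adapted
  $L^2$-valued process $u$ with the following properties:
  \begin{itemize}
  \item[(i)] $u\in L^1(0,T;W^{1,1}_0)$ almost surely;
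  \item[(ii)] $B(u)$ and $\gamma(\nabla u)$ are measurable and
    adapted, with paths almost surely in $L^2(0,T;\cL^2)$ and
    $L^1(0,T;(L^1)^n)$, respectively;
  \item[(iii)] for every $t\in[0,T]$, almost surely,
    \[
      u(t)-\int_0^t\div\gamma(\nabla u(s))\,ds
      =u_0+\int_0^tB(s,u(s))\,dW(s).
    \]
  \end{itemize}
\end{defi}
The divergence is distributional. Its time integral belongs to $L^2$
because all the other terms in (iii) do. Let $\mathscr{K}$ be the
class of measurable adapted $L^2$-valued processes $v$ such that
\[
  \E\sup_{t\le T}\norm{v(t)}^2+\E\int_0^T\norm{v}_{W^{1,1}_0}
  +\int_Q\bigl(\abs{\gamma(\nabla v)}+k(\nabla v)
  +k^*(\gamma(\nabla v))\bigr)<\infty.
\]

\begin{thm}[Marinelli--Scarpa]
  \label{thm:main}
  For every $u_0\in L^2(\Omega,\cF_0;L^2)$, equation \eqref{eq:0} has
  a unique strong solution $u$ in $\mathscr{K}$. Its paths are weakly
  continuous in $L^2$. The map $u_0\mapsto u$ is Lipschitz from
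  $L^2(\Omega;L^2)$ to $L^2(\Omega;L^\infty(0,T;L^2))$: there is
  $N=N(C,T)$ such that the solutions with data $u_0$, $u_0'$ satisfy
  \begin{equation}
    \label{eq:lip}
    \E\sup_{t\le T}\norm{u(t)-u'(t)}^2\le N\E\norm{u_0-u_0'}^2.
  \end{equation}
\end{thm}

We collect some standard facts and notation; the letter $N$ denotes
constants that may change from line to line. The function $k^*$ is
finite, convex, nonnegative and superlinear, with $k^*(0)=0$. Young's
inequality states that
\begin{equation}
  \label{eq:young}
  a\cdot b\le k(a)+k^*(b),\qquad
  \text{with equality if and only if } b=\gamma(a).
\end{equation}
By (A2) we have $k(-a)\le N(1+k(a))$, so that
\begin{equation}
  \label{eq:abs}
  \abs{a\cdot b}\le N(1+k(a))+k^*(b).
\end{equation}
On a finite measure space, a sequence $(f_j)$ with
$\sup_j\int k(f_j)<\infty$ has a weakly convergent subsequence in
$L^1$ (de la Vall\'ee Poussin and Dunford--Pettis), and
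$f\mapsto\int k(f)$ is weakly lower semicontinuous on $L^1$ (Mazur and
Fatou). The same holds for $k^*$. As usual, integrands that agree
$\P\otimes dt$-a.e.\ are identified, and measurable adapted integrands
may then be taken progressively measurable.

Let $V_0:=H^m_0$ with $m>1+n/2$, so that $\div$ is bounded from
$(L^1)^n$ to $V_0'$. By the Gram--Schmidt procedure there is an
orthonormal basis $(e_i)\subset C_c^\infty(D)$ of $L^2$ whose span is
dense in $V_0$. Let $E_j$ be the span of $e_1,\dots,e_j$. For
$v\in V_0'$ set
\[
  P_jv:=\sum_{i\le j}\ip{v}{e_i}e_i,\qquad
  \norm{v}^2:=\sum_i\ip{v}{e_i}^2\in[0,\infty].
\]
This extension of the $L^2$-norm is lower semicontinuous on $V_0'$,
and it is finite exactly on $L^2$.

\section{An energy identity in expectation}
\label{sec:energy}
Given a finite measure space $X$, let $L_k(X)$ be the linear span of
the measurable functions $f:X\to\erre^n$ with $k(f)\in L^1(X)$, and
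define $L_{k^*}(X)$ in the same way. Both spaces are contained in
$L^1(X)^n$, contain the bounded functions, and are stable under
multiplication by measurable $[0,1]$-valued functions. By
\eqref{eq:abs}, $f\cdot g$ is integrable if $f\in L_k(X)$ and
$g\in L_{k^*}(X)$.

\begin{lemma}
  \label{lm:shift}
  Let $X$ be a probability space, $U\subset\erre^d$ a bounded open
  set, $f\in L_k(X\times U)$ and $g\in L_{k^*}(X\times U)$. Extend $f$
  by zero to $X\times\erre^d$, and let $f_z$ be its translate by
  $z\in\erre^d$. Then $(f_z\cdot g)$ is bounded in $L^1(X\times U)$
  and converges there to $f\cdot g$ as $z\to0$.
\end{lemma}
\begin{proof}
  By bilinearity we may assume that $k(f)$ and $k^*(g)$ are
  integrable. The translates of $k(f)$ are uniformly integrable, hence
  so is $(f_z\cdot g)$ by \eqref{eq:abs}. Since $f_z\to f$ in $L^1$,
  we have $f_z\cdot g\to f\cdot g$ in measure, and Vitali's theorem
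  applies.
\end{proof}

\begin{lemma}
  \label{lm:green}
  Let $v\in L^2\cap W^{1,1}_0$ with $\nabla v\in L_k(D)$, and let
  $g\in L_{k^*}(D)$ with $\div g\in L^2$. Then
  \[
    \ip{\div g}{v}=-\int_Dg\cdot\nabla v.
  \]
\end{lemma}
\begin{proof}
  The truncation of $v$ at levels $\pm R$ satisfies the same
  hypotheses and has gradient $1_{\{\abs{v}<R\}}\nabla v$. By
  dominated convergence we may therefore assume that $v$ is
  bounded. Then $\nabla(\chi v)=\chi\nabla v+v\nabla\chi\in L_k(D)$
  for every smooth $\chi:\erre^n\to[0,1]$.

  Each point of $\overline D$ has a neighborhood $O$ for which there
  is an open ball $K$ with $(\overline D\cap O)+\varepsilon K\subset D$
  for all small $\varepsilon>0$. (At a boundary point, take a small
  ball centered at the inner unit normal.) By a partition of unity we
  may assume that $v$, extended by zero, has compact support in one
  such $O$. Let $\rho\in C_c^\infty(K)$ be a probability density and
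  $v_\varepsilon:=\int v(\cdot-\varepsilon z)\rho(z)\,dz$. Then
  $v_\varepsilon\in C_c^\infty(D)$ for small $\varepsilon$, and since
  the extension of $v$ lies in $W^{1,1}(\erre^n)$,
  \[
    \ip{\div g}{v_\varepsilon}
    =-\int_K\rho(z)\int_Dg(x)\cdot\nabla v(x-\varepsilon z)\,dx\,dz.
  \]
  Let $\varepsilon\to0$, using $v_\varepsilon\to v$ in $L^2$ on the
  left and Lemma~\ref{lm:shift} on the right.
\end{proof}

Let $\cS$ be the vector space of triples $(y,\zeta,F)$ such that $y$
and $F$ are measurable adapted processes with values in $L^2$ and
$\cL^2$,
\[
  \sup_{t\le T}\E\norm{y(t)}^2
  +\E\int_0^T\bigl(\norm{y}_{W^{1,1}_0}+\norm{F}^2\bigr)<\infty,
  \qquad \nabla y\in L_k(Q),\qquad \zeta\in L_{k^*}(Q),
\]
and, for every $t\in[0,T]$, almost surely,
\begin{equation}
  \label{eq:y}
  y(t)=y(0)+\int_0^t\div\zeta(s)\,ds+\int_0^tF(s)\,dW(s).
\end{equation}

\begin{prop}
  \label{prop:energy}
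  For all $(y,\zeta,F)\in\cS$, $\alpha\ge0$ and $t\in[0,T]$,
  \[
    e^{-\alpha t}\E\norm{y(t)}^2+\E\int_0^te^{-\alpha s}
    \Bigl(2\int_D\zeta\cdot\nabla y+\alpha\norm{y}^2-\norm{F}^2\Bigr)ds
    =\E\norm{y(0)}^2.
  \]
\end{prop}
\begin{proof}
  Put $\varphi(t):=\E\norm{y(t)}^2$. The case $\alpha=0$ shows that
  $\varphi$ is absolutely continuous, and the general case then
  follows by the product rule. We may also assume $t=T$. Thus we must
  show that the quadratic form
  \[
    q(y,\zeta,F):=\varphi(0)-\varphi(T)-2\int_Q\zeta\cdot\nabla y
    +\E\int_0^T\norm{F}^2
  \]
  vanishes on $\cS$.

  \smallskip\noindent\emph{Step 1.} We claim that
  \begin{equation}
    \label{eq:trap}
    0\le q(y,\zeta,F)\le\E\int_0^T\norm{F}^2.
  \end{equation}
  By \eqref{eq:y}, $y$ has a modification with continuous paths in
  $V_0'$, so $\varphi$ is lower semicontinuous by Fatou's lemma. For
  times outside $[0,T]$, set $\zeta=0$ and $F=0$, and let $y$ keep its
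  value at the nearest endpoint.

  Given $s<t$, write $y(t)=y(s)+A+M$ with $A:=\div\int_s^t\zeta$ and
  $M:=\int_s^tF\,dW$. Then $A\in L^2(\Omega;L^2)$ by difference, and
  $M$ is orthogonal to $y(s)$ in that space. Expanding the squares, we
  obtain
  \begin{align}
    \label{eq:left}
    \varphi(t)&=\E\norm{y(s)+A+M}^2\ge\varphi(s)+2\E\ip{A}{y(s)},\\
    \label{eq:right}
    \varphi(s)+\E\int_s^t\norm{F}^2&=\E\norm{y(t)-A}^2
    \ge\varphi(t)-2\E\ip{A}{y(t)}.
  \end{align}
  For a.e.\ $r\in(0,T)$ we have $y(r)\in W^{1,1}_0$ almost surely and
  $\nabla y(r)\in L_k(\Omega\times D)$. By Jensen's inequality,
  $\int_s^t\zeta\in L_{k^*}(\Omega\times D)$. For such $r$ and all
  $s<t$, Lemma~\ref{lm:green}, applied for almost every $\omega$,
  gives
  \[
    \E\ip{A}{y(r)}
    =-\int_s^t\E\int_D\zeta(\sigma)\cdot\nabla y(r)\,dx\,d\sigma.
  \]
  Now set
  \[
    \Lambda(z):=\E\int_0^T\!\!\int_D\zeta(r+z)\cdot\nabla y(r)\,dx\,dr.
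  \]
  By a change of variable and Lemma~\ref{lm:shift} with
  $U=(0,T)\times D$, these integrals converge absolutely, with a bound
  independent of $z$, and $\Lambda$ is continuous at $0$.

  Let $0<h<T$. Take $(s,t)=(r,r+h)$ in \eqref{eq:left} and
  $(s,t)=(r-h,r)$ in \eqref{eq:right}, integrate over $r\in(0,T)$, and
  divide by $h$. This yields
  \begin{align*}
    \varphi(T)-\frac1h\int_0^h\varphi&\ge-\frac2h\int_0^h\Lambda,\\
    \frac1h\int_{T-h}^T\varphi-\varphi(0)
    &\le-\frac2h\int_{-h}^0\Lambda+\E\int_0^T\norm{F}^2.
  \end{align*}
  Letting $h\to0$ and using the lower semicontinuity of $\varphi$ at
  $0$ and at $T$, we get
  \[
    -2\Lambda(0)\le\varphi(T)-\varphi(0)
    \le-2\Lambda(0)+\E\int_0^T\norm{F}^2,
  \]
  which is \eqref{eq:trap}.

  \smallskip\noindent\emph{Step 2.} Define
  \[
    \tau_j:=T\wedge\inf\Bigl\{t:\norm[\Big]{\int_0^tF\,dW}\ge j\Bigr\},
    \qquad F_j:=1_{[0,\tau_j]}P_jF,\qquad y_j:=\int_0^\cdot F_j\,dW.
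  \]
  The process $y_j$ is bounded with values in $E_j$, so $\nabla y_j$
  is bounded and $(y_j,0,F_j)\in\cS$. By It\^o's isometry,
  $q(y_j,0,F_j)=0$. Since $q$ is nonnegative on $\cS$, the
  Cauchy--Schwarz inequality shows that subtracting a null vector does
  not change its value. Hence, by \eqref{eq:trap} and dominated
  convergence,
  \[
    0\le q(y,\zeta,F)=q(y-y_j,\zeta,F-F_j)
    \le\E\int_0^T\norm{F-F_j}^2\longrightarrow0. \qedhere
  \]
\end{proof}

\begin{rmk}
  The corresponding proofs in \cite{MS1,MS2} move $\nabla$ past
  $(I-\delta\Delta)^{-m}$, where $\Delta$ is the Dirichlet
  Laplacian. That step needs an additional argument, because the two
  operators do not commute on a bounded domain. For instance, on
  $D=(0,\pi)$ the function
  $\nabla(I-\delta\Delta)^{-m}\sin=(1+\delta)^{-m}\cos$ does not
  vanish on the boundary. Here the boundary is dealt with in
  Lemma~\ref{lm:green}.
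\end{rmk}

\section{A finite-dimensional auxiliary equation}
\label{sec:aux}
Let $\gamma_j:=j\bigl(I-(I+\gamma/j)^{-1}\bigr)$ be the Yosida
approximation of $\gamma$. It is monotone and Lipschitz, and it
satisfies $\gamma_j(a)=\gamma(a-\gamma_j(a)/j)$ (see, e.g.,
\cite{Bar}). The equation
\begin{equation}
  \label{eq:gal}
  du_j=P_j\div\gamma_j(\nabla u_j)\,dt+P_jB(u_j)\,dW,
  \qquad u_j(0)=P_ju_0,
\end{equation}
has globally Lipschitz coefficients on the finite-dimensional space
$E_j$. It therefore has a unique continuous adapted solution, and
$\E\sup_{t\le T}\norm{u_j(t)}^2<\infty$. Set
$\eta_j:=\gamma_j(\nabla u_j)$ and $\xi_j:=\nabla u_j-\eta_j/j$. Then
$\eta_j=\gamma(\xi_j)$, so \eqref{eq:young} gives
\begin{equation}
  \label{eq:fen}
  0\le k(\xi_j)+k^*(\eta_j)=\eta_j\cdot\xi_j\le\eta_j\cdot\nabla u_j.
\end{equation}
From now on $\alpha:=C^2$, and $\mu$ is the measure
$\P\otimes e^{-\alpha t}dt$ on $\Omega\times(0,T)$.

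\begin{lemma}
  \label{lm:est}
  Let $u_j$ and $u_j'$ solve \eqref{eq:gal} with data $u_0$ and
  $u_0'$. There is $N=N(C,T)$ such that
  \begin{align}
    \label{eq:sup}
    \E\sup_{t\le T}\norm{u_j(t)}^2&\le N\bigl(1+\E\norm{u_0}^2\bigr),\\
    \label{eq:diff}
    \E\sup_{t\le T}\norm{u_j(t)-u_j'(t)}^2&\le N\E\norm{u_0-u_0'}^2.
  \end{align}
  Moreover,
  \begin{equation}
    \label{eq:en}
    e^{-\alpha T}\E\norm{u_j(T)}^2
    +\int\Bigl(2\int_D\bigl(k(\xi_j)+k^*(\eta_j)\bigr)
    +\alpha\norm{u_j}^2-\norm{B(u_j)}^2\Bigr)d\mu\le\E\norm{u_0}^2.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $(w,R)$ be either $(u_j,B(u_j))$ or
  $(u_j-u_j',B(u_j)-B(u_j'))$. In It\^o's formula for $\norm{w}^2$ the
  drift of \eqref{eq:gal} contributes a nonpositive term, by
  \eqref{eq:fen} in the first case and by monotonicity in the
  second. Hence
  \[
    \norm{w(t)}^2\le\norm{w(0)}^2+\int_0^t\norm{R}^2
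    +2\int_0^t\ip{w}{R\,dW}.
  \]
  By Davis' inequality,
  \begin{align*}
    2\E\sup_{s\le t}\abs[\Big]{\int_0^s\ip{w}{R\,dW}}
    &\le N\E\Bigl[\sup_{s\le t}\norm{w(s)}
      \Bigl(\int_0^t\norm{R}^2\Bigr)^{1/2}\Bigr]\\
    &\le\frac12\E\sup_{s\le t}\norm{w(s)}^2+N\E\int_0^t\norm{R}^2<\infty.
  \end{align*}
  Therefore
  $\E\sup_{s\le t}\norm{w(s)}^2\le2\E\norm{w(0)}^2+N\E\int_0^t\norm{R}^2$,
  and \eqref{eq:sup} and \eqref{eq:diff} follow from (A1) and
  Gronwall's lemma. The same bound shows that the stochastic integral
  is a martingale. To obtain \eqref{eq:en}, take expectations in
  It\^o's formula for $e^{-\alpha t}\norm{u_j(t)}^2$, and use
  \eqref{eq:fen} and the contractivity of $P_j$ on $L^2$.
\end{proof}

\section{Proof of the main result}
\label{sec:pf}

\subsection{Passage to the limit}
\label{ssec:lim}
By \eqref{eq:sup}, $(B(u_j))$ is bounded in
$L^2(\Omega\times(0,T);\cL^2)$. By \eqref{eq:en},
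$(k(\xi_j)+k^*(\eta_j))$ is then bounded in $L^1(Q)$. Along a
subsequence, we thus have
\[
  \xi_j\rightharpoonup\xi,\quad \eta_j\rightharpoonup\eta
  \quad\text{in } L^1(Q)^n,\qquad
  B(u_j)\rightharpoonup G\quad\text{in } L^2(\Omega\times(0,T);\cL^2),
\]
with $k(\xi)+k^*(\eta)\in L^1(Q)$. The limits are progressively
measurable, because such processes form closed subspaces. Define a
continuous adapted $V_0'$-valued process by
\begin{equation}
  \label{eq:u}
  u(t):=u_0+\int_0^t\div\eta(s)\,ds+\int_0^tG(s)\,dW(s).
\end{equation}
Fix $t$ and $i$. Since bounded linear maps are weakly continuous,
\eqref{eq:gal} gives, for $j\ge i$,
\[
  \ip{u_j(t)}{e_i}=\ip[\Big]{u_0+\int_0^t\div\eta_j\,ds
  +\int_0^tB(u_j)\,dW}{e_i}\rightharpoonup\ip{u(t)}{e_i}
  \quad\text{in } L^1(\Omega).
\]
The sequence $(u_j(t))$ is bounded in $L^2(\Omega;L^2)$, and we have
just identified its only possible weak cluster point. So
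\begin{equation}
  \label{eq:weak}
  u_j(t)\rightharpoonup u(t)\quad\text{in } L^2(\Omega;L^2)
  \qquad\text{for every } t\in[0,T].
\end{equation}
For a finite set $I\subset[0,T]$, the functional
$(v_t)_{t\in I}\mapsto\E\max_{t\in I}\norm{v_t}^2$ is convex and
continuous on $L^2(\Omega;L^2)^I$, hence weakly lower
semicontinuous. Let $I$ increase to a countable dense set. Since
$t\mapsto\norm{u(t)}$ is lower semicontinuous, monotone convergence
gives
\begin{equation}
  \label{eq:lsc}
  \E\sup_{t\le T}\norm{u(t)}^2
  \le\liminf_{j\to\infty}\E\sup_{t\le T}\norm{u_j(t)}^2<\infty.
\end{equation}
Almost every path of $u$ is thus bounded in $L^2$ and continuous in
$V_0'$, and therefore weakly continuous in $L^2$. After setting $u=0$
on a null set, $u$ is a measurable adapted $L^2$-valued process.

By \eqref{eq:weak}, \eqref{eq:sup} and dominated convergence,
$u_j\rightharpoonup u$ in $L^2(Q)$. Also
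$\nabla u_j=\xi_j+\eta_j/j\rightharpoonup\xi$ in $L^1(Q)^n$. The pairs
$(v,\nabla v)$ with $v\in L^1(\Omega\times(0,T);W^{1,1}_0)$ form a
closed subspace of $L^1(Q)^{1+n}$. Hence
$u\in L^1(\Omega\times(0,T);W^{1,1}_0)$ and $\xi=\nabla u$. We
conclude that $(u,\eta,G)\in\cS$.

\subsection{Identification of the limit}
Expanding the inequality
$\norm{B(u_j)-B(u)}^2\le\alpha\norm{u_j-u}^2$ gives
\[
  \alpha\norm{u_j}^2-\norm{B(u_j)}^2\ge
  2\alpha\ip{u_j}{u}-\alpha\norm{u}^2-2\ip{B(u_j)}{B(u)}+\norm{B(u)}^2.
\]
The $\mu$-integral of the right-hand side converges to that of
$\alpha\norm{u}^2-\norm{G}^2+\norm{G-B(u)}^2$. The remaining terms on
the left of \eqref{eq:en} are weakly lower semicontinuous, so
\begin{multline*}
  e^{-\alpha T}\E\norm{u(T)}^2
  +\int\Bigl(2\int_D\bigl(k(\nabla u)+k^*(\eta)\bigr)\\
  +\alpha\norm{u}^2-\norm{G}^2+\norm{G-B(u)}^2\Bigr)d\mu
  \le\E\norm{u_0}^2.
\end{multline*}
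Subtracting the identity of Proposition~\ref{prop:energy} for
$(u,\eta,G)$ at $t=T$ leaves
\[
  \int\Bigl(2\int_D\bigl(k(\nabla u)+k^*(\eta)-\eta\cdot\nabla u\bigr)
  +\norm{G-B(u)}^2\Bigr)d\mu\le0.
\]
By \eqref{eq:young} both terms are nonnegative, so
$\eta=\gamma(\nabla u)$ and $G=B(u)$ almost everywhere. Together with
\eqref{eq:u} and \eqref{eq:lsc}, this shows that $u$ is a strong
solution in $\mathscr{K}$.

\subsection{Uniqueness and continuous dependence}
Let $u,u'\in\mathscr{K}$ be any two strong solutions with the same
datum. Then
\[
  (y,\zeta,F):=\bigl(u-u',\,\gamma(\nabla u)-\gamma(\nabla u'),\,
  B(u)-B(u')\bigr)\in\cS,
\]
with $y(0)=0$, $\zeta\cdot\nabla y\ge0$ and
$\norm{F}^2\le\alpha\norm{y}^2$. Proposition~\ref{prop:energy} gives
$u(t)=u'(t)$ almost surely for every $t$. In particular, their weakly
continuous versions are indistinguishable.

Finally, given two data $u_0$ and $u_0'$, carry out the construction
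of \S\ref{ssec:lim} for both along a common subsequence. By uniqueness
the limits are the corresponding solutions $u$ and $u'$. The argument
for \eqref{eq:lsc} applies unchanged to $u_j-u_j'$, and with
\eqref{eq:diff} it yields \eqref{eq:lip}. This proves
Theorem~\ref{thm:main}.\qed

\begin{rmk}
  Differentiability of $k$ was used only to write the inclusion
  $\eta\in\partial k(\nabla u)$ as an equality. Without it, the same
  proof produces a pair $(u,\eta)$ solving the multivalued problem of
  \cite{MS2}, where $u$ is unique, has weakly continuous paths and
  satisfies \eqref{eq:lip}.
\end{rmk}

\end{document}
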